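\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Var}{\mathrm{Var}}

\title{Entropy and Mikhlin calculus for semigroup generators on BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e^{-tL}$ be a symmetric Markov semigroup with $\Gamma^2\geq0$ on a semifinite von Neumann algebra. We prove that if entropy grows at most logarithmically along the semigroup, then $L$ has a Mikhlin calculus of finite order on semigroup BMO, and hence an $H^\infty$-calculus of angle zero. No metric or heat kernel bound is assumed. The same conclusion follows from the entropic curvature-dimension condition of Wirth and Zhang. For weighted manifolds with $\Gamma^2\geq0$ the entropy condition is also necessary, and we obtain a dichotomy. Either the measure is doubling and a Mikhlin theorem holds, or the angle of the calculus is exactly $\pi/2$ on BMO and exactly $\arcsin|1-2/p|$ on $L^p$ for every $1<p<\infty$.
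\end{abstract}

\section*{Introduction}

Let $(T_t)$ be the heat semigroup on $\R^N$, and let $H(\rho)=-\int\rho\log\rho$ be the entropy of a probability density. The dimension limits the speed at which the entropy increases:
\begin{equation}\label{intro}
H(T_t\rho)-H(T_s\rho)\leq\frac N2\log\frac ts,\qquad 0<s<t.
\end{equation}
This is an integrated form of the Li--Yau inequality \cite{LY86}. It involves only the semigroup and the integral, so it makes sense for a Markov semigroup $T_t=e^{-tL}$ on any von Neumann algebra with a trace. The purpose of this article is to show that (\ref{intro}) can take the place of volume growth and Gaussian bounds in the theory of spectral multipliers.

There are two kinds of multiplier theorems for such generators. Those of the first kind need no geometry, but the multiplier must be holomorphic in a sector $S_\eta=\{|\arg z|<\eta\}$. Carbonaro and Dragi\v cevi\'c \cite{CD17} proved that the generator of a symmetric Markov semigroup on a measure space has a bounded $H^\infty(S_\eta)$-calculus on $L^p$ for $\eta>\arcsin|1-\frac2p|$. The Ornstein--Uhlenbeck operator shows that this angle cannot be reduced in general \cite{GMMST01}. At the endpoint, Ferguson, Mei and Simanek \cite{FMS} obtained the calculus on the space $\BMO(\sqrt L)$ of \cite{JM12} for $\eta>\frac\pi2$. They assume Bakry--\'Emery's condition $\Gamma^2\geq0$ and allow noncommutative algebras.

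Theorems of the second kind only ask that $x^j\Phi^{(j)}(x)$ be bounded on $(0,\infty)$ for finitely many $j$. They usually rest on a doubling metric and on kernel estimates, as in \cite{DOS02}. Noncommutative versions use a finite-dimensional cocycle \cite{JMP14}, noncommutative Gaussian bounds \cite{GJP17}, or a Markov metric \cite{JMPX21}. One would like to know which property of the semigroup itself separates the two situations.

Our main result, Theorem \ref{main}, says that $\Gamma^2\geq0$ and (\ref{intro}) imply a Mikhlin theorem on $\BMO(\sqrt L)$ for every symmetric Markov semigroup on a semifinite von Neumann algebra. The number of derivatives depends only on $N$. In particular the angle $\frac\pi2$ of \cite{FMS} drops to zero. The theorem passes to $L^p$, $1<p<\infty$, under the usual dilation assumption. An additive constant is allowed in (\ref{intro}), and $\Gamma^2\geq0$ may be weakened to a commutator estimate. In this form the result applies to the entropic curvature-dimension condition $\mathrm{GE}(0,N)$ of Wirth and Zhang \cite{WZ23}, with constants independent of the size of the matrices (Corollary \ref{GE}). The Bakry--\'Emery condition $\Gamma^2(f)\geq\frac1N|Lf|^2$ does not suffice, even for a Markov chain (Example \ref{BE}).

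Our second result, Theorem \ref{dich}, is a converse for diffusions. Consider a complete weighted manifold with $\Gamma^2\geq0$. Suppose that for a single $p\neq2$ the generator is sectorial on $L^p$ with an angle smaller than $\arcsin|1-\frac2p|$. We prove that (\ref{intro}) then holds for some $N$, and that the measure is doubling. So in this class there are no intermediate angles: the theorems of \cite{CD17} and \cite{FMS} are sharp for \emph{each} non-doubling measure.

The main step is to construct cutoff operators from the entropy bound. They almost commute with the semigroup, and their traces grow polynomially with the scale. With them we move a resolvent estimate from $L^2$ to $L^1$ through finitely many Lorentz spaces. Proceeding by small steps in $p$ is an idea from the theory of matrices with off-diagonal decay; see \cite{Te10,SS19}. The use of entropy to measure the spreading of heat goes back to Nash \cite{Na58}. For recent commutative results relating entropy, Li--Yau inequalities and volume, see \cite{DLZ26,LYD26}.

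The price of this generality is the order of smoothness. We need more than $1+e^{N/2}$ derivatives, whereas the classical threshold on $\R^N$ is $N/2$. We do not determine the best order under our hypotheses.

\section{The entropy production of a Markov map}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We write $L^p=L^p(\M,\tau)$, and $\|\cdot\|$ denotes the norm of $L^\infty=\M$. A \emph{density} is a positive element of $L^1$ with trace one. A \emph{symmetric Markov map} is a normal, unital, completely positive, trace preserving map $S$ on $\M$ such that $\tau(S(f)g)=\tau(fS(g))$ for $f\in\M$ and $g\in L^1\cap\M$. It extends to a contraction on every $L^p$.

The entropy $H(x)=-\tau(x\log x)$ may be undefined, so we work with its increments. For $0\leq x\in L^1$ set
\begin{equation}\label{defD}
D_S(x)=\int_0^\infty\big[\tau((x-\sigma)_+)-\tau((Sx-\sigma)_+)\big]\frac{d\sigma}\sigma .
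\end{equation}
For a number $\xi\geq0$ we have $\int_0^\infty[(\xi-\sigma)_+-\xi1_{\sigma<1}]\frac{d\sigma}\sigma=\xi\log\xi-\xi$. Hence $D_S(x)=H(Sx)-H(x)$ whenever both entropies converge absolutely. Put
$$
e_\sigma=1_{(\sigma,\infty)}(x),\qquad b_\sigma=S\big(1_{(\sigma,\infty)}(Sx)\big).
$$
Then $0\leq b_\sigma\leq1$, and $b_\sigma$ decreases in $\sigma$. Symmetry gives $\tau((Sx-\sigma)_+)=\tau((x-\sigma)b_\sigma)$, so the bracket in (\ref{defD}) equals
\begin{equation}\label{bracket}
\tau\big((x-\sigma)_+(1-b_\sigma)\big)+\tau\big((x-\sigma)_-b_\sigma\big)\geq0 .
\end{equation}
Thus $D_S(x)\in[0,\infty]$ is always defined.

\begin{lemma}\label{cutoff}
Let $S$ be a symmetric Markov map and $0\leq x\in L^1$.
\begin{itemize}
\item[(i)] For $V>1$, the operators $a_\la=b_{\la/V}$ satisfy
$$
\int_0^\infty\tau(a_\la)\,d\la=V\tau(x),\qquad
\int_0^\infty\tau\big(e_\la(1-a_\la)\big)\,d\la\leq\frac{D_S(x)}{\log V}.
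$$
\item[(ii)] $\tau(x)-\|S\sqrt x\|_2^2\leq D_S(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity in (i) holds because $S$ preserves the trace. For the inequality, keep the first term of (\ref{bracket}) and write $(x-\sigma)_+=\int_\sigma^\infty e_\la\,d\la$. Then
$$
D_S(x)\geq\int_0^\infty\int_{\la/V}^\la\tau\big(e_\la(1-b_\sigma)\big)\frac{d\sigma}\sigma\,d\la
\geq\log V\int_0^\infty\tau\big(e_\la(1-a_\la)\big)\,d\la .
$$
For (ii), let $v=\sqrt x$ and substitute $\sigma=r^2$. Inserting $(x-r^2)_\pm\geq r(v-r)_\pm$ in (\ref{bracket}) gives
\begin{align*}
D_S(x)&\geq2\int_0^\infty\big[\tau((v-r)_+)-\tau(vb_{r^2})+r\tau(b_{r^2})\big]dr\\
&=\tau(x)-2\tau\big(S(v)\sqrt{Sx}\big)+\tau(Sx)\ \geq\ \tau(x)-\|Sv\|_2^2 .\qedhere
\end{align*}
\end{proof}

For self-adjoint $v\in L^2$ we write $\E_S(v)=\tau(v^2)-\tau(vSv)$.

\begin{lemma}\label{comm}
Let $S$ be a symmetric Markov map and $h\in\M$. For self-adjoint $a\in\M$ and $v\in L^2$,
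\begin{align}
\|S(ha)-S(h)a\|^2&\leq\|h\|^2\big(\|S(a^2)-(Sa)^2\|+\|Sa-a\|^2\big),\label{comm1}\\
\|S(hv)-S(h)v\|_2^2&\leq2\|S(hh^*)\|\,\E_S(v).\label{comm2}
\end{align}
\end{lemma}

\begin{proof}
Take a Stinespring representation $S=W^*\pi(\cdot)W$, with $W$ an isometry. Then $S(ha)-S(h)a=W^*\pi(h)(\pi(a)W-Wa)$, so
$$
|S(ha)-S(h)a|^2\leq\|S(hh^*)\|\big(S(a^2)-(Sa)^2+(Sa-a)^2\big).
$$
Taking norms gives (\ref{comm1}). Taking traces gives (\ref{comm2}) for $v\in L^2\cap\M$, and density gives the general case.
\end{proof}

\section{Semigroups of finite entropic dimension}

\subsection{The hypotheses}

From now on $T_t=e^{-tL}$ is a weak* continuous semigroup of symmetric Markov maps. The operator $L$ is self-adjoint and nonnegative on $L^2$. For $0\leq\rho\in L^1$ and $s<t$, let
$$
D_\rho(s,t)=D_{T_{t-s}}(T_s\rho).
$$
This is the precise meaning of $H(T_t\rho)-H(T_s\rho)$. By (\ref{defD}), it is additive over adjacent time intervals.

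\begin{definition}
The semigroup has \emph{entropic dimension at most} $N>0$ if, for some $A\geq0$,
\begin{equation}\label{Ent}
D_\rho(s,t)\leq\Big(\frac N2\log\frac ts+A\Big)\tau(\rho),\qquad 0<s<t,\quad 0\leq\rho\in L^1.\tag{E}
\end{equation}
It is \emph{regular of order} $\delta>0$ if, for some $A'\geq1$,
\begin{equation}\label{Reg}
\|T_s(h\,T_tf)-(T_sh)(T_tf)\|\leq A'\Big(\frac st\Big)^\delta\|h\|\,\|f\|,\qquad 0<s\leq t,\quad f,h\in\M.\tag{R}
\end{equation}
\end{definition}

Both conditions are unchanged when $L$ is multiplied by a positive number. In Sections 2 and 3, the constants $C$ depend only on $N,A,A',\delta$ and the exponents appearing in the statements.

\subsection{The $\Gamma^2$ criterion}

Let $\Var_s(f)=T_s|f|^2-|T_sf|^2$. As in \cite{FMS}, we say that $\Gamma^2\geq0$ if
$$
\Var_s(T_uf)\leq T_u\Var_s(f),\qquad s,u>0,\quad f\in\M .
$$
Lemma \ref{cutoff}(ii), applied to $S=T_{s/2}$, shows that
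\begin{equation}\label{energy}
\E_{T_s}\big(\sqrt{T_u\rho}\big)\leq D_\rho(u,u+s).
\end{equation}

\begin{lemma}\label{gamma}
If $\Gamma^2\geq0$ and \eqref{Ent} holds, then \eqref{Reg} holds with $\delta=\frac12$ and with $A'$ depending only on $N$ and $A$.
\end{lemma}

\begin{proof}
It is enough to treat $f=f^*$ with $\|f\|\leq1$. Let $a=T_tf$. We bound the two terms in (\ref{comm1}) for $S=T_s$. Let $k=\lfloor t/s\rfloor$ and $g=T_{t-ks}f$. Then
$$
1\geq\Var_{(k+1)s}(g)=\sum_{j=0}^kT_{(k-j)s}\Var_s(T_{js}g)\geq(k+1)\Var_s(a),
$$
so $\|\Var_s(a)\|\leq s/t$.

Next let $\rho$ be a density. There are at least $t/2s$ non-overlapping intervals $[u,u+s]$ with $t/2\leq u\leq t$, and $D_\rho(t/2,2t)\leq C$. By (\ref{energy}), one of these $u$ has $\E_S(v)\leq Cs/t$, where $v=\sqrt{T_u\rho}$. For $\|h\|\leq1$ we have
$$
\tau\big(h(S(v^2)-v^2)\big)=\tau\big((S(h)v-S(hv))v\big)+\tau\big(hv(Sv-v)\big).
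$$
By (\ref{comm2}) and $\|Sv-v\|_2^2\leq\E_S(v)$, it follows that $\|T_{u+s}\rho-T_u\rho\|_1\leq C\sqrt{s/t}$. Applying $T_{t-u}$ and dualizing, we get $\|T_sa-a\|\leq C\sqrt{s/t}$.
\end{proof}

\subsection{Resolvent estimates on $L^1$ and $L^\infty$}

For $1\leq p\leq2$ we use the Lorentz space $L^{p,1}$ with the norm
$$
\|x\|_{p,1}=\int_0^\infty\tau\big(1_{(\la,\infty)}(|x|)\big)^{1/p}d\la=\frac1p\int_0^\infty u^{\frac1p-1}x^\downarrow(u)\,du,
$$
where $x^\downarrow$ is the singular value function \cite{FK86}. It is an exact interpolation space for $(L^1,\M)$; see \cite{DDP92}. We have $\|x\|_p\leq\|x\|_{p,1}$ and $L^{1,1}=L^1$.

Let $0\leq a\leq1$ have finite trace, and let $\theta=\frac1p-\frac1r\in(0,\frac12]$. Then
\begin{equation}\label{lorentz}
\|a\|_{p,1}\leq\tau(a)^{1/p},\qquad \|ah\|_{p,1}+\|ha\|_{p,1}\leq C_\theta\,\tau(a)^\theta\|h\|_r .
\end{equation}
The first inequality is Jensen's inequality for $\la\in(0,1)$. The second follows by integrating
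$$
(ah)^\downarrow(2u)\leq a^\downarrow(u)h^\downarrow(u)\leq\min\{1,\tau(a)/u\}\,u^{-1/r}\|h\|_r
$$
and the same bound for $ha$.

\begin{theorem}\label{res}
Assume \eqref{Ent} and \eqref{Reg}, and let $m>\exp(\frac N{4\delta})$. There are constants $r_0\in(0,1)$ and $C$ with the following property. For all $s>0$ and all non-real $\zeta$ with $|\zeta|\geq r_0$, the operator $T_s-\zeta$ is invertible on $L^1$ and on $\M$, the inverses are consistent with the inverse on $L^2$, and their norms are at most
$$
C\max\{1,|\mathrm{Im}\,\zeta|^{-m}\}.
$$
\end{theorem}

\begin{proof}
By scaling we take $s=1$. Write $S=T_1$, $K=(S-\zeta)^{-1}$ and $Y=\max\{1,|\mathrm{Im}\,\zeta|^{-1}\}$. Choose $d>N/2$ close to $N/2$, and then a large integer $k$, so that
$$
\theta=\frac1{2k},\qquad\gamma=\frac{d\theta}\delta<1,\qquad(1-\gamma)^{-k}\leq m .
$$
Let $\eps=1-\frac N{2d}$ and $r_0=1-\frac\eps4$. For $0\leq j\leq k$, set $\frac1{p_j}=\frac12+j\theta$ and $m_j=(1-\gamma)^{-j}$.

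We prove by induction on $j\geq1$ that $S-\zeta$ has a consistent inverse on $L^{p_j,1}$, of norm at most $CY^{m_j}$. The case $j=k$ is the assertion for $L^1$, and duality then gives the assertion for $\M$. Put $p=p_j$ and $r=p_{j-1}$. For every projection $e$ of finite trace,
\begin{equation}\label{hyp}
\|Ke\|_r\leq M\tau(e)^{1/r},\qquad M=CY^{m_{j-1}}\geq1 .
\end{equation}
This follows from the spectral theorem if $j=1$, and from the induction hypothesis otherwise.

\medskip
\noindent\emph{An a priori bound.} Suppose that $S-\zeta$ does have a consistent inverse on $L^{p,1}$. Let $\kappa$ be the supremum of $\|Ke\|_{p,1}\tau(e)^{-1/p}$ over nonzero projections of finite trace. Writing a positive $z$ as the integral of its projections $1_{(\la,\infty)}(z)$, we see that
\begin{equation}\label{positive}
\|Kz\|_{p,1}\leq\kappa\|z\|_{p,1},\qquad z\geq0 .
\end{equation}
So the norm of $K$ on $L^{p,1}$ is at most $4\kappa$.

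Fix a projection $e$ with $\tau(e)=\ell<\infty$, and a number $t\geq1$. Let $x=Se$, so that $0\leq x\leq1$. Define $V$ by $(1-\eps)\log V=\frac N2\log(2t)+A$. Then $V=Ct^d$, and \eqref{Ent} gives
$$
D_{T_t}(x)=D_e(1,1+t)\leq(1-\eps)\ell\log V .
$$
Apply Lemma \ref{cutoff}(i) to $x$ and the map $T_t$. We obtain $x=\int_0^1e_\la\,d\la$ and
\begin{equation}\label{three}
\int_0^1\tau(e_\la)d\la=\ell,\quad
\int_0^1\tau(a_\la)d\la\leq Ct^d\ell,\quad
\int_0^1\tau\big(e_\la(1-a_\la)\big)d\la\leq(1-\eps)\ell .
\end{equation}

Each $a_\la$ is the image of a projection under $T_t$. By \eqref{Reg}, the commutator of $S$ with right multiplication by $a_\la$ has norm at most $A't^{-\delta}$ on $\M$. Taking adjoints of elements gives the same bound for left multiplication. Both bounds hold on $L^1$ by duality, and on $L^{p,1}$ by interpolation. Therefore the map
$$
\Theta_\la(z)=z-(1-a_\la)z(1-a_\la)=a_\la z+(1-a_\la)za_\la
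$$
satisfies $\|[S,\Theta_\la]\|\leq2A't^{-\delta}$ on $L^{p,1}$. Now write
$$
Ke_\la=K\big((1-a_\la)e_\la(1-a_\la)\big)+\Theta_\la(Ke_\la)-K[S,\Theta_\la]Ke_\la .
$$
We use (\ref{positive}) and (\ref{lorentz}) for the first term, and (\ref{lorentz}) and (\ref{hyp}) for the second. This gives
$$
\|Ke_\la\|_{p,1}\leq\kappa\,\tau\big(e_\la(1-a_\la)\big)^{\frac1p}+CM\tau(a_\la)^\theta\tau(e_\la)^{\frac1r}+8A'\kappa^2t^{-\delta}\tau(e_\la)^{\frac1p}.
$$
Integrate over $\la\in(0,1)$. Since $\theta+\frac1r=\frac1p\leq1$ and $(1-\eps)^{1/p}\leq1-\frac\eps2$, H\"older's inequality and (\ref{three}) yield
$$
\|KSe\|_{p,1}\leq\Big[\big(1-\tfrac\eps2\big)\kappa+CMt^{d\theta}+8A'\kappa^2t^{-\delta}\Big]\ell^{1/p}.
$$
We have $\zeta K=KS-1$ and $|\zeta|\geq1-\frac\eps4$. Taking the supremum over $e$, we obtain
$$
\frac\eps4\,\kappa\leq1+CMt^{d\theta}+8A'\kappa^2t^{-\delta}.
$$
For $t=\max\{1,(64A'\kappa/\eps)^{1/\delta}\}$ the last term is at most $\eps\kappa/8$. Hence $\kappa\leq CM\max\{1,\kappa\}^\gamma$, and
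\begin{equation}\label{apriori}
\kappa\leq CM^{1/(1-\gamma)}\leq CY^{m_j}.
\end{equation}

\medskip
\noindent\emph{Invertibility.} Suppose, say, that $\mathrm{Im}\,\zeta>0$. Let $J$ be the set of $y\geq0$ such that $S-\zeta-iy'$ is invertible on $L^{p,1}$ for every $y'\geq y$. It contains all large $y$ and is open in $[0,\infty)$. The inverses on $L^{p,1}$ and $L^2$ are consistent for large $y$ by the Neumann series, and hence on all of $J$ by analytic continuation. So (\ref{apriori}) bounds them uniformly on $J$. A resolvent cannot remain bounded near a point of the spectrum, so $J$ is also closed. Thus $0\in J$, which completes the induction.
\end{proof}

\begin{corollary}\label{angle}
Under the assumptions of Theorem \ref{res},
$$
\|(L-\la)^{-1}\|_{L^p\to L^p}\leq C\frac{|\la|^{m-1}}{|\mathrm{Im}\,\la|^m},\qquad\la\notin\R,\quad1\leq p\leq\infty .
$$
In particular $L$ is sectorial of angle zero on every $L^p$.
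\end{corollary}

\begin{proof}
Take $s=|\log r_0|/|\la|$ and $\zeta=e^{-s\la}$. Then $|\zeta|\geq r_0$, and $|\mathrm{Im}\,\zeta|$ is comparable to $|\mathrm{Im}\,\la|/|\la|$. Apply Theorem \ref{res}, interpolation, and the identity $(L-\la)\int_0^se^{u\la}T_u\,du=1-e^{s\la}T_s$.
\end{proof}

\section{Mikhlin calculus on BMO}

\subsection{BMO spaces and localized multipliers}

The Poisson semigroup is
$$
P_t=e^{-t\sqrt L}=\int_0^\infty T_{t^2u}\,\phi(u)\,du,\qquad\phi(u)=(4\pi)^{-1/2}u^{-3/2}e^{-1/(4u)}.
$$
Following \cite{JM12,FMS}, for $f\in\M\cup L^2$ we set
$$
\|f\|_{\BMO(\sqrt L)}=\sup_{t>0}\ \max_{g\in\{f,f^*\}}\big\|P_t|g-P_tg|^2\big\|^{1/2}.
$$
The seminorm of $\BMO(L)$ is defined with $T_t$ in place of $P_t$. The map $g\mapsto\|P_t|g|^2\|^{1/2}$ is a seminorm, and it lies between $\|P_tg\|$ and $\|g\|$ by the Kadison--Schwarz inequality. In particular
\begin{equation}\label{bloch}
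\|(P_t-P_{2t})f\|\leq\|f\|_{\BMO(\sqrt L)}.
\end{equation}

For $\Phi\in C^n(0,\infty)$ let
$$
\|\Phi\|_{(n)}=\max_{0\leq j\leq n}\sup_{x>0}|x^j\Phi^{(j)}(x)| .
$$
We define $\Phi(L)$ on $L^2$ by the spectral theorem, with $\Phi(0)=0$. Let $X$ be one of the BMO spaces or an $L^p$ space. We say that $L$ has a \emph{Mikhlin calculus of order $n$} on $X$ if $\|\Phi(L)f\|_X\leq C\|\Phi\|_{(n)}\|f\|_X$ for all $f\in L^1\cap\M$. A bounded $H^\infty(S_\eta)$-calculus means the same estimate with $\sup_{S_\eta}|\Phi|$, for holomorphic $\Phi$. By Cauchy's formula, a Mikhlin calculus gives this for every $\eta>0$.

\begin{lemma}\label{local}
Assume \eqref{Ent} and \eqref{Reg}, and let $n>1+\exp(\frac N{4\delta})$ be an integer. Let $F\in C^n(\R)$ be supported in $[\frac14,4]$, and let $s>0$. Then $F(sL)$ extends to a weak* continuous map on $\M$ of norm at most $C\|F\|_{C^n}$. Moreover, for $h\in\M$ and self-adjoint $v\in L^2$,
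\begin{equation}\label{localcomm}
\big\|F(sL)(hv)-\big(F(sL)h\big)v\big\|_2\leq C\|F\|_{C^n}\|h\|\,\E_{T_s}(v)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem \ref{res} with some $m<n-1$. Fix $c\in(0,1]$ with $e^{-4c}>r_0$. Let $S=T_{cs}$ and $G(\xi)=F(-c^{-1}\log\xi)$, extended by zero. Then $F(sL)=G(S)$, and $G$ is supported in $(r_0,1)$. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
$$
\tilde G(\xi+iy)=\chi(y)\sum_{j<n}G^{(j)}(\xi)\frac{(iy)^j}{j!}.
$$
Then $|\bar\partial\tilde G|\leq C\|F\|_{C^n}|y|^{n-1}$. The Helffer--Sj\"ostrand formula (see \cite{Da95}) states that
$$
G(S)=\frac1\pi\int\bar\partial\tilde G(\zeta)\,K_\zeta\,d\xi\,dy,\qquad K_\zeta=(S-\zeta)^{-1},\quad\zeta=\xi+iy .
$$
By Theorem \ref{res}, the integral converges absolutely on $L^1$ and on $\M$. This proves the first assertion. With $h'=K_\zeta h\in\M$ we have
$$
(K_\zeta h)v-K_\zeta(hv)=K_\zeta\big[S(h'v)-S(h')v\big].
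$$
By (\ref{comm2}), the $L^2$ norm of the right side is at most $C|y|^{-1-m}\|h\|\E_S(v)^{1/2}$. Since $n-2-m>-1$ and $\E_S\leq\E_{T_s}$, integration gives (\ref{localcomm}).
\end{proof}

Identities between these maps, $T_t$ and $P_t$ can be checked on $L^2$, because $L^2\cap\M$ is weak* dense in $\M$. The next lemma is our second use of the entropy bound. It controls the energy of the weights which test the BMO norm.

\begin{lemma}\label{weights}
Assume \eqref{Ent}. Let $\rho$ be a density and $v_u=\sqrt{T_u\rho}$. Then
$$
\int_0^\infty\E_{T_s}(v_u)\,\phi(u)\,du\leq Cs,\qquad s>0 .
$$
\end{lemma}

\begin{proof}
Since $\E_{T_s}(v_u)\leq1$, the interval $(0,2s)$ contributes at most $Cs$. For $w\geq s$, (\ref{energy}) and the additivity of $D_\rho$ give
$$
\int_w^{2w}\E_{T_s}(v_u)\,du\leq\int_w^{2w}D_\rho(u,u+s)\,du\leq sD_\rho(w,3w)\leq Cs .
$$
It remains to note that $\sum_{j\in\mathbb Z}\sup_{[2^j,2^{j+1}]}\phi<\infty$.
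\end{proof}

\subsection{The multiplier theorem}

\begin{theorem}\label{main}
Assume \eqref{Ent} and \eqref{Reg}, and let $n>1+\exp(\frac N{4\delta})$ be an integer. Then
\begin{equation}\label{mainest}
\|\Phi(L)f\|_{\BMO(\sqrt L)}\leq C\|\Phi\|_{(n)}\|f\|_{\BMO(\sqrt L)}
\end{equation}
for all $f\in L^2\cap\M$. If $\Phi$ has compact support in $(0,\infty)$, then (\ref{mainest}) holds for all $f\in\M$.

In particular, if $\Gamma^2\geq0$ and the entropic dimension is at most $N$, then $L$ has a Mikhlin calculus on $\BMO(\sqrt L)$ of every integer order $n>1+e^{N/2}$, and a bounded $H^\infty(S_\eta)$-calculus for every $\eta>0$.
\end{theorem}

\begin{proof}
The last assertion follows from (\ref{mainest}) and Lemma \ref{gamma}. Suppose first that $\Phi$ has compact support, and that $\|\Phi\|_{(n)}\leq1$ and $\|f\|_{\BMO(\sqrt L)}\leq1$. By scaling, and because $(\Phi(L)f)^*=\overline\Phi(L)f^*$, it is enough to prove
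\begin{equation}\label{goal}
\big\|P_1|(1-P_1)\Phi(L)f|^2\big\|\leq C .
\end{equation}
Fix a smooth $\psi\geq0$ supported in $[\frac14,4]$, with $\sum_k\psi(4^{-k}x)=1$ for $x>0$. Let $F_k(x)=\Phi(4^kx)\psi(x)$ and $K_k=F_k(4^{-k}L)$. Then $\|F_k\|_{C^n}\leq C$, and $\Phi(L)=\sum_kK_k$ is a finite sum.

For $k\leq0$ we have $(1-P_1)K_k=\tilde F_k(4^{-k}L)(P_{2^{-k}}-P_{2^{1-k}})$, where
$$
\tilde F_k(x)=F_k(x)\frac{1-e^{-2^k\sqrt x}}{e^{-\sqrt x}-e^{-2\sqrt x}},\qquad\|\tilde F_k\|_{C^n}\leq C2^k .
$$
Lemma \ref{local} and (\ref{bloch}) give
\begin{equation}\label{low}
\sum_{k\leq0}\|(1-P_1)K_kf\|\leq C .
\end{equation}

It remains to bound $\|P_1|\Psi g|^2\|$, where $\Psi=\sum_{k\geq1}K_k$ and $g=f-P_1f$. Fix $k\geq1$, and write $s=4^{-k}$ and $P=P_{2^{-k}}$. We have $g=(f-Pf)+(Pf-P_1f)$, and $\|Pf-P_1f\|\leq k$ by (\ref{bloch}). Hence
$$
\|Pg\|\leq\|P(gg^*)\|^{1/2}\leq1+k .
$$
Factor $K_k=GP$, where $G$ is the multiplier $e^{\sqrt x}F_k(x)$ evaluated at $sL$. For self-adjoint $v$ with $\|v\|_2=1$,
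$$
K_k(gv)-(K_kg)v=G\big[P(gv)-(Pg)v\big]+\big[G((Pg)v)-(GPg)v\big].
$$
We estimate the first term by (\ref{comm2}) and the second by (\ref{localcomm}). Since $1-e^{-\sqrt x}\leq2(1-e^{-x})^{1/2}$, the spectral theorem and Jensen's inequality give $\E_P(v)\leq2\E_{T_s}(v)^{1/2}$. Also $\E_{T_s}(v)\leq1$. Therefore
\begin{equation}\label{high}
\|K_k(gv)-(K_kg)v\|_2\leq C(1+k)\,\E_{T_{4^{-k}}}(v)^{1/4}.
\end{equation}

Let $\rho$ be a density and $v_u=\sqrt{T_u\rho}$. For every $h\in\M$,
$$
\tau(\rho P_1|h|^2)=\int_0^\infty\|hv_u\|_2^2\,\phi(u)\,du .
$$
The operator $\Psi$ is a contraction on $L^2$, so $\|\Psi(gv_u)\|_2\leq\|gv_u\|_2$. Sum (\ref{high}) over $k$ with $v=v_u$, and take norms in $L^2(\phi\,du)$. By Jensen's inequality and Lemma \ref{weights},
$$
\tau\big(\rho P_1|\Psi g|^2\big)^{1/2}\leq\tau\big(\rho P_1|g|^2\big)^{1/2}+C\sum_{k\geq1}(1+k)4^{-k/4}\leq C .
$$
Together with (\ref{low}), this proves (\ref{goal}).

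For general $\Phi$ and $f\in L^2\cap\M$, the sums $f_j=\sum_{|k|\leq j}K_kf$ converge to $\Phi(L)f$ in $L^2$. So the uniformly bounded operators $P_t|f_j-P_tf_j|^2$ converge in $L^1$, and their limit satisfies the same bound. The same is true for $f_j^*$. This proves (\ref{mainest}).
\end{proof}

\subsection{The space $\BMO(L)$ and interpolation}

The seminorms of $\BMO(L)$ and $\BMO(\sqrt L)$ need not be equivalent under $\Gamma^2\geq0$ alone \cite[Example 2]{FMS}. One always has $\|f\|_{\BMO(\sqrt L)}\leq C\|f\|_{\BMO(L)}$ \cite[Lemma 8]{FMS}.

We also use the interpolation theorem of Junge and Mei \cite{JM12}, as stated in \cite[Lemma 11]{FMS}. If $(T_t)$ has a standard Markov dilation, then
$$
[\BMO(L),L^1_0]_{1/p}=L^p_0,\qquad1<p<\infty,
$$
where $L^p_0=L^p/\ker L$ and the constants depend only on $p$. Such a dilation exists in the commutative case, and \cite[Section 3.2]{FMS} gives references for finite von Neumann algebras.

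\begin{corollary}\label{Lp}
Under the assumptions of Theorem \ref{main}, the following hold.
\begin{itemize}
\item[(i)] The Riesz means $(1-tL)_+^{n+1}$, $t>0$, are uniformly bounded on $L^p$ for $1\leq p\leq\infty$.
\item[(ii)] The seminorms of $\BMO(L)$ and $\BMO(\sqrt L)$ are equivalent on $\M$.
\item[(iii)] If $(T_t)$ has a standard Markov dilation, then $L$ has a Mikhlin calculus of order $n$ on $L^p$ for $1<p<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Call $\Phi$ \emph{summable} if $\sum_k\|\Phi(4^k\cdot)\psi\|_{C^n}<\infty$. For such $\Phi$, Lemma \ref{local} shows that $\Phi(tL)$ is weak* continuous and uniformly bounded on $\M$. It is then uniformly bounded on every $L^p$. The function $(1-x)_+^{n+1}-e^{-x}$ is summable, which gives (i).

The function $e^{-x+\sqrt x}-e^{-x}$ is summable, so $\|T_1z\|\leq C\|P_1z\|$ for $z\in\M$. The function $e^{-x}-e^{-\sqrt x}$ is also summable. Dividing its pieces by $e^{-\sqrt x}-e^{-2\sqrt x}$, as in the proof of (\ref{low}), we get $\|(T_1-P_1)f\|\leq C\|f\|_{\BMO(\sqrt L)}$. Hence
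$$
\big\|T_1|f-T_1f|^2\big\|^{1/2}\leq\big\|T_1|f-P_1f|^2\big\|^{1/2}+\|(T_1-P_1)f\|\leq C\|f\|_{\BMO(\sqrt L)},
$$
and (ii) follows by scaling.

For compactly supported $\Phi$, the map $\Phi(L)$ is bounded on $L^2$ and from $\M$ to $\BMO(L)$, with norms at most $C\|\Phi\|_{(n)}$. Its range is orthogonal to $\ker L$. Interpolation gives the estimate in (iii) for $p>2$, and duality gives it for $p<2$. For general $\Phi$, pass to the limit in $L^2$ and use Fatou's lemma.
\end{proof}

\noindent\textbf{Remark.} If \eqref{Ent} and \eqref{Reg} hold for all matrix amplifications of $(T_t)$ with the same constants, then all these bounds are complete bounds.

\section{A dichotomy for diffusions}

In this section $M$ is a complete connected Riemannian manifold, $U$ is a smooth function, and
$$
d\mu=e^{-U}d\mathrm{vol},\qquad L=-\mathrm{div}\,\nabla+\nabla U\cdot\nabla,\qquad\mathrm{Ric}+\nabla^2U\geq0 .
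$$
Then $(T_t)$ is a symmetric Markov semigroup on $L^\infty(M,\mu)$ with $\Gamma^2\geq0$. We use the following standard consequences of the curvature condition \cite{BGL14,Wa97}:
\begin{align}
|\nabla T_tf|&\leq T_t|\nabla f|,&&f\in W^{1,2}(\mu),\label{g1}\\
2t|\nabla T_tf|^2&\leq T_t|f|^2,&&f\in L^\infty,\label{g2}\\
|T_tf(x)|^2&\leq e^{d(x,y)^2/(2t)}\,T_t|f|^2(y),&&f\in L^\infty.\label{g3}
\end{align}
Let $\omega_p$ be the angle of sectoriality of $L$ on $L^p$. This is the infimum of the $\omega$ for which $\la(\la-L)^{-1}$ exists and is uniformly bounded outside $\overline{S_\omega}$. One always has $\omega_p\leq\arcsin|1-\frac2p|$ \cite{LP95}. For a smooth positive density $h$, let $I(h)=\int|\nabla h|^2h^{-1}d\mu$ be its Fisher information. Constants may now depend on $L$ and $p$.

\begin{lemma}\label{dimension}
Suppose that $\omega_p<\arcsin|1-\frac2p|$ for some $1\leq p<2$. Then every smooth positive density $h$ satisfies
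$$
I(h)^2\leq C\int\Big(\Big|\frac{Lh}h\Big|^2+|\nabla^2\log h|^2\Big)h\,d\mu .
$$
\end{lemma}

\begin{proof}
For $\alpha=\frac1p+i\xi$ with $\xi$ real, let
$$
\la_0=\alpha(1-\alpha)=\frac1{pp'}+\xi^2+i\xi\Big(1-\frac2p\Big).
$$
The supremum of $|\arg\la_0|$ over $\xi\neq0$ is $\arcsin|1-\frac2p|$. Fix $\xi$ with $|\arg\la_0|>\omega_p$. For $b>0$, put $\la=b^2\la_0$ and $R=(L+b^2)^{-1}$. Then $\|(L-\la)^{-1}\|_{L^p\to L^p}\leq Cb^{-2}$. Since $p'\geq2$, integrating (\ref{g2}) gives $\|\nabla Rg\|_{p'}\leq Cb^{-1}\|g\|_{p'}$.

Let $w=\log h$ and $d\nu=h\,d\mu$. Note that $|h^\alpha|^p=h$ and
$$
L(h^\alpha)=h^\alpha\Big(\alpha\frac{Lh}h+\la_0|\nabla w|^2\Big).
$$
Let $\chi$ be Lipschitz with compact support, and let $f=\chi h^\alpha$. For $\varphi\in W^{1,2}(\mu)$, integration by parts gives
$$
\int(\nabla f\cdot\nabla\varphi-\la f\varphi)\,d\mu=\int(g_0\varphi+g_1\cdot\nabla\varphi)\,d\mu,
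$$
where
$$
g_0=h^\alpha\Big[\alpha\chi\frac{Lh}h+\la_0\chi\big(|\nabla w|^2-b^2\big)-\alpha\nabla w\cdot\nabla\chi\Big],\qquad g_1=h^\alpha\nabla\chi .
$$
Taking $\varphi=Rg$ with $g\in L^1\cap L^\infty$, we find
$$
\|(L-\la)Rf\|_p\leq b^{-2}\|g_0\|_p+Cb^{-1}\|g_1\|_p .
$$
Also $f=(L-\la)Rf+(\la+b^2)Rf$, so the resolvent bound gives $\|f\|_p\leq C\|(L-\la)Rf\|_p$.

Suppose that $\chi$ is supported where $b\leq|\nabla w|\leq(1+\eps)b$. If $\eps\in(0,1)$ is small enough, independently of $h$ and $b$, the middle term of $g_0$ can be absorbed. We obtain
$$
\|\chi\|_{L^p(\nu)}\leq Cb^{-2}\Big\|\chi\frac{Lh}h\Big\|_{L^p(\nu)}+Cb^{-1}\|\nabla\chi\|_{L^p(\nu)}.
$$
Fix a nonzero $\beta\in C_c^\infty(1,1+\eps)$ with $0\leq\beta\leq1$. Take $\chi=\eta_j\,\beta(|\nabla w|/b)$, where $\eta_j\uparrow1$ are compactly supported cutoffs with $|\nabla\eta_j|\leq1/j$. Letting $j\to\infty$ gives
$$
\int\beta\Big(\frac{|\nabla w|}b\Big)^pd\nu\leq Cb^{-2p}\int_{\{b\leq|\nabla w|\leq2b\}}\Big(\Big|\frac{Lh}h\Big|^p+|\nabla^2w|^p\Big)d\nu .
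$$
Multiply by $b^{2p-1}$ and integrate over $b>0$. The result is
$$
\int|\nabla w|^{2p}d\nu\leq C\int\Big(\Big|\frac{Lh}h\Big|^p+|\nabla^2w|^p\Big)d\nu .
$$
Since $\nu$ is a probability measure and $1\leq p\leq2$, H\"older's inequality on both sides finishes the proof.
\end{proof}

The self-improving inequality in the next proof was suggested by Salez's work on cutoff for nonnegatively curved diffusions \cite{Sa25}.

\begin{lemma}\label{fisher}
Under the assumption of Lemma \ref{dimension}, there is $N$ such that
\begin{equation}\label{LY}
I(T_t\rho)\leq\frac N{2t}
\end{equation}
for every $t>0$ and every density $\rho=\varphi^2$ with real $\varphi\in C_c^\infty(M)$. Moreover, \eqref{Ent} holds with this $N$ and $A=0$.
\end{lemma}

\begin{proof}
Let $h_t=T_t\rho$, $w_t=\log h_t$, $Q_t=|\nabla h_t|^2/h_t$ and $I(t)=\int Q_t\,d\mu$. Put $Q_0=4|\nabla\varphi|^2$. By (\ref{g1}) and the Cauchy--Schwarz inequality, $Q_t\leq T_{t-s}Q_s$ for $0\leq s<t$. So $I$ is bounded and nonincreasing.

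Bochner's formula gives $(\partial_t+L)Q_t\leq-2h_t|\nabla^2w_t|^2$. Thus the nonnegative function $Z_t=T_{t-s}Q_s-Q_t$ satisfies $(\partial_t+L)Z_t\geq2h_t|\nabla^2w_t|^2$ for $t>s$. The maximum principle on an exhaustion of $M$ by relatively compact domains shows that $Z_t\geq2\int_s^tT_{t-u}(h_u|\nabla^2w_u|^2)\,du$. Integrating over $M$, we get
\begin{equation}\label{hess}
2\int_s^t\!\!\int|\nabla^2w_u|^2h_u\,d\mu\,du\leq I(s).
\end{equation}
For real $g\in C_c^\infty(M)$, the Cauchy--Schwarz inequality and (\ref{g2}) give
$$
\Big|\int g\,Lh_u\,d\mu\Big|^2=\Big|\int\nabla T_{u/2}g\cdot\nabla h_{u/2}\,d\mu\Big|^2\leq\frac{I(u/2)}u\int g^2h_u\,d\mu .
$$
Therefore
\begin{equation}\label{time}
\int\Big|\frac{Lh_u}{h_u}\Big|^2h_u\,d\mu\leq\frac{I(u/2)}u .
\end{equation}

Apply Lemma \ref{dimension} to $h_u$ and integrate over $u\in[2t,4t]$. By (\ref{hess}) and (\ref{time}), $2tI(4t)^2\leq CI(t)$. So $J(t)=tI(t)$ satisfies
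$$
J(4t)^2\leq C_1J(t),
$$
with $C_1\geq1$ independent of $\rho$ and $t$. Iteration gives $J(t)\leq C_1J(4^{-k}t)^{2^{-k}}$. Since $J(s)\to0$ as $s\to0$, we conclude that $J\leq C_1$. This is (\ref{LY}) with $N=2C_1$.

Let $\gamma\in C_c^\infty(0,\infty)$ satisfy $0\leq\gamma(\sigma)\leq1/\sigma$, and let $\beta(x)=\int(x-\sigma)_+\gamma(\sigma)\,d\sigma$. Then
$$
-\frac d{dt}\int\beta(h_t)\,d\mu=\int\gamma(h_t)|\nabla h_t|^2d\mu\leq\frac N{2t}.
$$
Integrate in time and let $\gamma(\sigma)$ increase to $1/\sigma$. This gives $D_\rho(s,t)\leq\frac N2\log\frac ts$. The integrand of (\ref{defD}) is nonnegative and continuous in $x\in L^1$, so Fatou's lemma extends the bound to all densities.
\end{proof}

\begin{theorem}\label{dich}
For a complete connected weighted manifold with $\mathrm{Ric}+\nabla^2U\geq0$, the following are equivalent.
\begin{itemize}
\item[(i)] The measure is doubling: $\mu(B(x,2r))\leq C\mu(B(x,r))$ for all $x$ and $r$.
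\item[(ii)] $\omega_p<\arcsin|1-\frac2p|$ for some $p\in[1,\infty]$.
\item[(iii)] The semigroup has finite entropic dimension.
\item[(iv)] For some $n$, $L$ has a Mikhlin calculus of order $n$ on $\BMO(\sqrt L)$ and on every $L^p$, $1<p<\infty$.
\item[(v)] $L$ has a bounded $H^\infty(S_\eta)$-calculus on $\BMO(\sqrt L)$ for some $\eta<\frac\pi2$.
\end{itemize}
If $\mu$ is not doubling, the infimum of the angles $\eta$ for which $L$ has a bounded $H^\infty(S_\eta)$-calculus is $\frac\pi2$ on $\BMO(\sqrt L)$, and $\arcsin|1-\frac2p|$ on $L^p$ for $1<p<\infty$.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii). Necessarily $p\neq2$, and by duality we may take $p<2$. Lemma \ref{fisher} applies.

(iii)$\Rightarrow$(iv)$\Rightarrow$(v). This follows from Theorem \ref{main}, Corollary \ref{Lp} and Cauchy's formula.

(v)$\Rightarrow$(ii). The function $\Phi(z)=ze^{-z}/(e^{-\sqrt z}-e^{-2\sqrt z})$ is bounded and holomorphic on $S_\eta$. By (\ref{bloch}), for $f\in L^1\cap L^\infty$,
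$$
\|tLT_tf\|_\infty=\|(P_{\sqrt t}-P_{2\sqrt t})\Phi(tL)f\|_\infty\leq\|\Phi(tL)f\|_{\BMO(\sqrt L)}\leq C\|f\|_\infty .
$$
By duality, $(T_t)$ is a bounded analytic semigroup on $L^1$. So $\omega_1<\frac\pi2$.

(i)$\Rightarrow$(ii). Average (\ref{g3}) over $y\in B(x,\sqrt t)$. This shows that the heat kernel satisfies $p_{2t}(x,x)\leq e^{1/2}\mu(B(x,\sqrt t))^{-1}$. For a doubling measure, this on-diagonal bound implies a Gaussian upper bound \cite{CS08}. The Gaussian bound in turn implies a Mikhlin calculus on $L^p$ for $1<p<\infty$ \cite{DOS02}. Hence $\omega_p=0$ for these $p$.

(ii)$\Rightarrow$(i). We use both conclusions of Lemma \ref{fisher}. Let $B=B(o,r)$, and let $\rho=\varphi^2$ be a density with $\varphi\in C_c^\infty(B(o,r/2))$. Take $0\leq\chi\leq1_B$ equal to $1$ on $B(o,r/2)$, with $|\nabla\chi|\leq2/r$. By (\ref{LY}),
$$
1-\int\chi\,T_s\rho\,d\mu=\int_0^s\!\!\int\nabla\chi\cdot\nabla T_u\rho\,d\mu\,du\leq\frac2r\sqrt{2Ns}.
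$$
So for $s=r^2/(512N)$, the density $x=T_s\rho$ has mass at least $\frac78$ in $B$.

Apply Lemma \ref{cutoff}(i) to $x$ and $S=T_{72r^2}$. By \eqref{Ent}, we can choose $V$, independently of $o$ and $r$, so that
\begin{equation}\label{eighth}
\int_0^\infty\int_{\{x>\la\}}(1-a_\la)\,d\mu\,d\la\leq\frac18 .
\end{equation}
Let $\la_1=1/(8\mu(B))$ and $a=a_{\la_1}$. We have $a_\la\leq a$ for $\la\geq\la_1$, and
$$
\int_{\la_1}^\infty\mu\big(B\cap\{x>\la\}\big)d\la\geq\frac78-\frac18=\frac34 .
$$
Hence (\ref{eighth}) forces $a>\frac12$ at some point of $B$. By (\ref{g2}), $|\nabla a|\leq1/(12r)$, so $a\geq\frac14$ on $B(o,2r)$. Finally,
$$
\int a\,d\mu=\mu\{Sx>\la_1/V\}\leq8V\mu(B).
$$
Therefore $\mu(B(o,2r))\leq32V\mu(B)$.

In the last assertion, the lower bounds follow from the failure of (v) and (ii). The upper bounds are the theorems of \cite{FMS} and \cite{CD17}.
\end{proof}

\section{Examples}

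\begin{example}
Let $U$ be a smooth, convex, nonconstant function on $\R^d$, and let $d\mu=e^{-U}dx$. Since $U$ lies above a nonconstant affine function, $\mu(B(x,1))$ decays exponentially along some ray. For a doubling measure it decays at most polynomially. So Theorem \ref{dich} shows that $-\mathrm{div}\,\nabla+\nabla U\cdot\nabla$ has $H^\infty$-angle exactly $\arcsin|1-\frac2p|$ on $L^p(\mu)$, and exactly $\frac\pi2$ on $\BMO(\sqrt L)$. For $U=|x|^2$, the statement on $L^p$ is the known one for the Ornstein--Uhlenbeck operator \cite{GMMST01}.
\end{example}

\begin{example}
Let $(\alpha_y)$ be a continuous trace preserving action of $\R^d$ on $\M$, with generators $\partial_1,\dots,\partial_d$. Let $T_t=\int\alpha_y\,g_t(y)\,dy$, where $g_t$ is the Euclidean heat kernel. This includes the heat semigroups of quantum tori. We have $\Var_s(f)=\int|\alpha_yf-T_sf|^2g_s(y)\,dy$, so $\Gamma^2\geq0$ by the Kadison--Schwarz inequality.

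The entropic dimension is at most $d$; compare \cite{KS14}. Indeed, let $\rho$ be a bounded density and $x=T_t\rho$. Then $\partial_jx=\int\frac{y_j}{2t}\alpha_y(\rho)g_t(y)\,dy$, and the operator Cauchy--Schwarz inequality gives $\tau(\partial_jx\,(x+\eps)^{-1}\partial_jx)\leq\frac1{2t}$. Let $\beta(\xi)=\int_0^\infty(\xi-\sigma)_+\frac{d\sigma}{\sigma+\eps}$. The logarithmic mean dominates the harmonic mean, so
$$
-\frac d{dt}\tau(\beta(x))=\sum_j\tau\big(\partial_jx\,\partial_j\log(x+\eps)\big)\leq\sum_j\tau\big(\partial_jx\,(x+\eps)^{-1}\partial_jx\big)\leq\frac d{2t}.
$$
Letting $\eps\to0$ and using Fatou's lemma as before gives \eqref{Ent} with $N=d$ and $A=0$. Here transference from $\R^d$ gives a better order of smoothness than ours.
\end{example}

\begin{example}
Let $\M$ be a matrix algebra. The generator of a symmetric Markov semigroup has the form $L=-\sum_j\partial_j^2$, where $\partial_j=i[v_j,\cdot\,]$ and $v_j=v_j^*$. For $\rho\geq0$ let
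$$
\|\partial f\|_\rho^2=\sum_j\int_0^1\tau\big((\partial_jf)^*\rho^r(\partial_jf)\rho^{1-r}\big)dr .
$$
The condition $\mathrm{GE}(0,N)$ of \cite{WZ23}, for the logarithmic mean, asks that
\begin{equation}\label{GEdef}
\|\partial T_tf\|_\rho^2+\frac{2t}N\big|\tau(f\,LT_t\rho)\big|^2\leq\|\partial f\|_{T_t\rho}^2
\end{equation}
for all $t>0$, all $f\in\M$ and all densities $\rho$.

\begin{corollary}\label{GE}
The condition $\mathrm{GE}(0,N)$ implies \eqref{Ent} with $A=0$, and \eqref{Reg} with $\delta=\frac12$ and $A'$ depending only on $N$. Hence Theorem \ref{main} and Corollary \ref{Lp} hold for every integer $n>1+e^{N/2}$, with constants depending only on $N$, $n$ and $p$.
\end{corollary}

\begin{proof}
It suffices to test on invertible densities. For such $x$ we have
\begin{equation}\label{chain}
\partial_jx=\int_0^1x^r(\partial_j\log x)x^{1-r}dr .
\end{equation}
So $I(x)=\tau(Lx\,\log x)$ equals $\|\partial\log x\|_x^2$. Taking $f=\log T_t\rho$ in (\ref{GEdef}) gives $I(T_t\rho)\leq\frac N{2t}$. Since $\frac d{dt}H(T_t\rho)=I(T_t\rho)$, this proves \eqref{Ent}.

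Let $f=f^*$ with $\|f\|\leq1$, and let $a=T_tf$. For $0<u<t$ and $\rho\geq0$, (\ref{GEdef}) and the inequality between the logarithmic and arithmetic means give
$$
\|\partial a\|_\rho^2\leq\|\partial T_uf\|_{T_{t-u}\rho}^2\leq\sum_j\tau\big(\rho\,T_{t-u}[(\partial_jT_uf)^2]\big).
$$
The integral of the right side over $u\in(0,t)$ is $\frac12\tau(\rho\Var_t(f))$. Hence $\|\partial a\|_\rho^2\leq\tau(\rho)/(2t)$.

Let $x$ be an invertible density, $h$ a unitary, and $x'=h^*xh$. By (\ref{chain}), $(\partial_jx)h=\int_0^1x^r(\partial_j\log x)h\,x'^{\,1-r}dr$. Apply the Cauchy--Schwarz inequality for the forms $\tau(Y^*x^rZx'^{\,1-r})$, and then the operator monotonicity of the powers $r$ and $1-r$. We obtain
\begin{equation}\label{key}
\Big|\sum_j\tau\big((\partial_ja)(\partial_jx)h\big)\Big|\leq\|\partial a\|_{x+x'}\,I(x)^{1/2}\leq\Big(\frac{I(x)}t\Big)^{1/2}.
\end{equation}
By convexity, the final bound holds for all $\|h\|\leq1$. Using it at time $t/2$, with $h=1$ and $x=T_{t/2}\rho$, gives $\|La\|\leq\sqrt{2N}/t$.

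Now let $\rho$ be an invertible density and $\|h\|\leq1$. Put $x_u=T_u\rho$ and $h_u=T_{s-u}h$. The Leibniz rule gives
$$
\frac d{du}\tau(ax_uh_u)=\tau\big((La)x_uh_u\big)-2\sum_j\tau\big((\partial_ja)(\partial_jx_u)h_u\big).
$$
Integrate over $(0,s)$, using (\ref{key}) and $I(x_u)\leq\frac N{2u}$. For $s\leq t$ we get
$$
\big|\tau\big(\rho\,[T_s(ha)-(T_sh)a]\big)\big|\leq3\sqrt{2Ns/t}.
$$
This proves \eqref{Reg}.
\end{proof}
\end{example}

\begin{example}\label{BE}
The entropic dimension cannot be replaced by the Bakry--\'Emery dimension. Give $\{0,1,2,\dots\}$ the probability measure $\mu(k)=2^{-k-1}$, with expectation $E$. Let
$$
Sf(k)=\tfrac23f((k-1)_+)+\tfrac13f(k+1),\qquad L=(1-E)+\tfrac12(1-S).
$$
Both $S$ and $E$ are symmetric Markov maps. For real $f,g$, write
$$
2\Gamma(f,g)=fLg+gLf-L(fg),\qquad\Gamma^2(f)=\Gamma(f,Lf)-\tfrac12L\Gamma(f),
$$
where $\Gamma(f)=\Gamma(f,f)$. Let $\Gamma_S$ and $\Gamma_S^2$ be the same forms for $1-S$. Expanding the definitions gives
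\begin{align*}
\Gamma^2(f)&=\tfrac12(1+E)\Gamma(f)+\tfrac14(1+E)\Gamma_S(f)+\tfrac14\Gamma_S^2(f),\\
\big(\Gamma_S^2(f)+\Gamma_S(f)\big)(i)&=\tfrac14\sum_{j,k}S_{ij}S_{jk}\big(f(i)-2f(j)+f(k)\big)^2+\tfrac12(f-Sf)(i)^2 .
\end{align*}
The total jump rate is at most $\frac32$, so $|Lf|^2\leq3\Gamma(f)$. Hence
$$
\Gamma^2(f)\geq\tfrac12\Gamma(f)\geq\tfrac16|Lf|^2 .
$$

Let $1\leq p<2$, and take a non-real $z$ with $\sqrt2<|z|<2^{1/p}$. The functions $z^k$ and $(2/z)^k$ belong to $L^p(\mu)$. They solve $Sf=\frac13(z+2/z)f$ for $k\geq1$, and some nonzero linear combination also solves it at $k=0$. The eigenvalue is not real, so this eigenfunction has $Ef=0$. Thus $L$ has a non-real eigenvalue $\la$ on $L^p$. The multiplier $x/(x-\la)$ satisfies the Mikhlin condition of every order. It is unbounded on $L^p$, since otherwise $L-\la$ would be invertible there. By duality, $L$ has no Mikhlin calculus on $L^p$ for any $p\neq2$.
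\end{example}

\end{document}
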